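# Ambidexterity and Wreath Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bounded Bootstrap Theorem of Carmeli, Schlank and Yanovski. It says that a stable, $p$-local, presentable, $1$-semiadditive $\infty$-category with no nonzero objects of infinite stable height is $\infty$-semiadditive, and is the product of its monochromatic layers. Both conclusions come from a single count of orbits in an iterated wreath product. The argument uses no power operations, modes or recollements, and it does not assume the $\infty$-semiadditivity of $T(n)$-local spectra. We also give direct proofs of the Bounded Height and Height Decomposition Theorems.

## 1 Introduction

### 1.1 Background & Overview

In the $\infty$-category of spectra, different chromatic heights are glued together, and limits over $\pi$-finite spaces differ from colimits. At a single height the second phenomenon disappears. Kuhn [Kuh04] proved that $\mathrm{Sp}_{T(n)}$ is $1$-semiadditive. Hopkins and Lurie [HL13] proved that $\mathrm{Sp}_{K(n)}$ is $\infty$-semiadditive, and Ben-Moshe [BM25] gave another proof through algebraic $K$-theory. Carmeli, Schlank and Yanovski [CSY22] obtained the common generalization, that $\mathrm{Sp}_{T(n)}$ is $\infty$-semiadditive.

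Their paper [CSY21] culminates in a structure theorem. Provided nothing lives at infinite height, $1$-semiadditivity alone removes all the gluing and implies $\infty$-semiadditivity. The proof given there, which is the only one we know of, relies on:

- the main theorem of [CSY22];
- the power operation $\delta$ and the algebra of semi-$\delta$-rings;
- the invariants of the Morava stabilizer group in $\pi_0E_n$;
- higher commutative monoids, modes, and localizations of modes;
- base change for recollements, and infinite chains of recollements.

The purpose of this paper is to prove the theorem without any of these. We use only the formal calculus of norm maps and the classical chromatic results listed in Section 3.1, on which the original proof also depends.

### 1.2 Main Results

Two notions of height are involved. Let $\mathcal C$ be stable, $p$-local and presentable, and let $F(n)$ be a finite $p$-local spectrum of type $n$. The objects of *stable height* $\le n$ form the full subcategory
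$$\mathcal C^{\mathrm{st}}_{\le n}=\{X \mid F(n+1)\otimes X=0\}.$$
On the other hand, whenever $B^nC_p$ is ambidextrous for an $\infty$-category $\mathcal C$, its cardinality $p_{(n)}=|B^nC_p|$ acts on every object. The objects of *semiadditive height* $\le n$ form
$$\mathcal C_{\le n}=\{X \mid p_{(n)}\text{ is invertible on }X\}.$$
Put $\mathcal C_{\le -1}=0$, let $\mathcal C_{>n}$ be the right orthogonal of $\mathcal C_{\le n}$, and set
$$\mathcal C_n=\mathcal C_{\le n}\cap\mathcal C_{>n-1},\qquad \mathcal C_\infty=\bigcap_n\mathcal C_{>n}.$$
The same recipe defines $\mathcal C^{\mathrm{st}}_n$ and $\mathcal C^{\mathrm{st}}_\infty$. Our main goal is [CSY21, Theorem E], in the stronger form in which it appears at the end of that paper.

**Theorem A** (Bounded Bootstrap, 4.2.1). *Let $\mathcal C$ be stable, $p$-local, presentable and $1$-semiadditive, with $\mathcal C^{\mathrm{st}}_\infty=0$. Then $\mathcal C$ is $\infty$-semiadditive, $\mathcal C_n=\mathcal C_n^{\mathrm{st}}$ for all $0\le n\le\infty$, and $\mathcal C\simeq\prod_{n\in\mathbb N}\mathcal C_n$.*

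The mechanism is as follows. If the height $k$ Morava $E$-homology of a space $A$ is free of rank $d$, then that of $A\wr C_p$ is free of rank
$$\frac{d^p-d}{p}+p^kd.$$
For $p\mid d$, this lowers the $p$-adic valuation by exactly one. Starting from $B^mC_p$, we reach a space of rank prime to $p$, over which one can average. This gives ambidexterity at each height. Starting from $BC_p$ and taking $n$ steps, we reach a space whose rank is prime to $p$ at height $n$ and divisible by $p$ at all greater heights. This shows that generators of different heights are orthogonal.

The splitting $\mathrm{CMon}_1\otimes L_n^f\mathrm{Sp}\simeq\prod_{k\le n}\mathrm{Sp}_{T(k)}$ of [CSY21, Theorem G], an intermediate step in the original proof, becomes a corollary (4.2.2).

We also reprove the two basic structure theorems on semiadditive height, [CSY21, Theorems A and C]. Neither is needed for Theorem A.

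**Theorem B** (Bounded Height, 5.2.1). *A $p$-local $n$-semiadditive $\infty$-category of height $\le n$ with $(n+1)$-finite limits and colimits is $\infty$-semiadditive. In it, $(n-1)$-connected nilpotent $\pi$-finite spaces are amenable, and $n$-connected $\pi$-finite spaces are acyclic.*

**Theorem C** (Height Decomposition, 5.3.2). *A stable, idempotent complete, $m$-semiadditive $\infty$-category $\mathcal C$ decomposes as $\mathcal C_0\times\dots\times\mathcal C_{m-1}\times\mathcal C_{>m-1}$.*

Several ideas below are due to Carmeli, Schlank and Yanovski. In [CSY22] they prove ambidexterity by lowering $p$-adic valuations, with wreath products entering through the operation $\delta$. In [CSY21] they separate heights using integer combinations of cardinalities $|BG|$, controlled by the Nilpotence Theorem. The rank formula for wreath products is classical (compare [Hun90, HKR00]).

The simplification in Theorem A is that this rank formula can replace $\delta$ in both places, and that the splitting can be read off from generators. For Theorem C, we construct the required idempotent directly in $\pi_0\mathrm{End}(X)$, avoiding the embedding into presheaves of higher commutative monoids. Our proof of Theorem B is a condensed form of the original.

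### 1.3 Organization

Section 2 recalls the calculus of norms. Section 3 contains the wreath product computation and applies it to $\mathrm{Sp}_{T(n)}$. Section 4 completes the proof of Theorem A. Section 5, which depends only on Section 2, proves Theorems B and C.

### 1.4 Conventions

1. A prime $p$ is fixed. A semiadditive $\infty$-category is *$p$-local* if all other primes act invertibly on it.
2. A space is *$m$-finite* if it is $m$-truncated, with finitely many components and finite homotopy groups. It is *$\pi$-finite* if it is $m$-finite for some $m$. We write $LA=\mathrm{Map}(S^1,A)$.
3. For a map $q\colon Y\to B$, we write $q_!\dashv q^*\dashv q_*$ for the functors between $\mathcal C^Y$ and $\mathcal C^B$. The map $B\to\mathrm{pt}$ is denoted by $B$, and $X[B]=B_!B^*X$.
4. Mapping spectra are denoted by $\hom$, and Spanier–Whitehead duals by $\mathbb D$.

## 2 Semiadditivity

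This section lists the formal properties of norm maps that we use, and extracts from them a criterion for ambidexterity.

### 2.1 Preliminaries

Let $q$ be a map with $\pi$-finite fibers, and suppose that $\mathcal C$ has limits and colimits indexed by these fibers. If the diagonal of $q$ is ambidextrous, there is a norm map $\mathrm{Nm}_q\colon q_!\to q_*$. The map $q$ is *ambidextrous* if this norm is invertible. The $\infty$-category $\mathcal C$ is *$m$-semiadditive* if all $m$-finite spaces are ambidextrous.

For an ambidextrous $q$ and an endomorphism $f$ of $q^*X$, one defines
$$\int_qf\colon\quad X\to q_*q^*X\xrightarrow{q_*f}q_*q^*X\xrightarrow{\mathrm{Nm}_q^{-1}}q_!q^*X\to X.$$
The *cardinality* $|q|=\int_q\mathrm{Id}$ is a natural endomorphism of the identity functor.

**(S1)** A map is ambidextrous if and only if its fibers are. Ambidextrous maps are closed under composition, so ambidextrous spaces are closed under extensions. The norm of a composite is the composite of the norms [HL13, Sections 4.1–4.3].

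**(S2)** Integration commutes with base change, and satisfies $g\circ\int_qf=\int_q(q^*g\circ f)$ and $\int_{rq}=\int_r\int_q$ [CSY22, 3.1.13, 2.1.14, 2.1.15]. In particular, the value of $|q|$ at a point is the cardinality of the fiber, and $|A\times B|=|A||B|$.

**(S3)** A functor between $m$-semiadditive $\infty$-categories that preserves $m$-finite limits, or equivalently $m$-finite colimits, preserves cardinalities of $m$-finite spaces [CSY22, 3.2.4, 3.2.7].

**(S4)** Let $\mathcal C$ be presentably symmetric monoidal and $m$-semiadditive, and let $A$ be $m$-finite. Then $|A|_X=|A|_{\mathbf 1}\otimes X$, and $\mathbf 1[A]$ is dualizable of dimension $|LA|$ [CSY22, 3.3.4, 3.3.10].

Norms are built inductively from units and counits of Kan extensions. Hence $\infty$-semiadditivity passes to products and functor categories, where everything is computed pointwise. It also passes to full subcategories closed under $\pi$-finite limits. Indeed, such a subcategory is closed under the isomorphic colimits as well, so all units, counits and norms restrict to it.

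### 2.2 Transfer

The following is the usual transfer argument (compare [HL13, Section 4.4]).

**Lemma 2.2.1.** *Let $B$ be a $\pi$-finite space for which $\mathrm{Nm}_B$ is defined, and let $q\colon Y\to B$ be an ambidextrous map from an ambidextrous space. If every object of $\mathcal C^B$ is a retract of some $q_!Z$, then $B$ is ambidextrous. This applies in particular when $|q|$ is invertible.*

*Proof.* By (S1), the isomorphism $\mathrm{Nm}_Y$ factors as
$$B_!q_!Z\xrightarrow{\mathrm{Nm}_B}B_*q_!Z\xrightarrow{\ \sim\ }B_*q_*Z.$$
So $\mathrm{Nm}_B$ is invertible at $q_!Z$, and hence at its retracts. For the last claim, $|q|_X$ factors through $q_!q^*X$. ∎

## 3 Cardinality

We now compute certain cardinalities in Morava $E$-theory and transport the results to $\mathrm{Sp}_{T(n)}$.

### 3.1 Preliminaries

We take $F(0)=\mathbb S_{(p)}$ and $T(0)=K(0)=E_0=\mathbb Q$. For $n\ge1$, Morava $E$-theory $E_n$ is a nonzero $K(n)$-local commutative ring spectrum with torsion-free $\pi_0$. The unit gives a ring map
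$$u_n\colon\pi_0\mathbb S_{T(n)}\to\pi_0E_n.$$
We write $\mathrm{rk}_n(A)=d$ if $E_n[A]\simeq E_n^{\oplus d}$ in the $\infty$-category of $K(n)$-local $E_n$-modules. Our chromatic inputs are the following.

**(C1)** *Thick subcategories* [HS98]. The thick subcategory generated by $F(n)$ contains every finite $p$-local spectrum of type $\ge n$. So an object killed by $F(n)$ is killed by $F(k)$ and $\mathbb DF(k)$ for all $k\ge n$.

**(C2)** *Finite localization* [Mil92]. There is a cofiber sequence $\Gamma_n\to\mathbb S_{(p)}\to L_{n-1}^f\mathbb S$, where $\Gamma_n$ lies in the localizing subcategory generated by $F(n)$, and $F(n)\otimes L_{n-1}^f\mathbb S=0$. A $p$-local spectrum $N$ is killed by $F(n+1)$ if and only if it is $(T(0)\oplus\dots\oplus T(n))$-local. In that case $\mathbb DF(n)\otimes N$ is $T(n)$-local. Tensoring with a finite spectrum of type $n$ is conservative on $\mathrm{Sp}_{T(n)}$.

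**(C3)** *Nilpotence* [HS98, Theorem 3]. For a $p$-local ring spectrum $R$, an element of $\pi_0R$ is nilpotent if its image in $K(j)_*R$ is nilpotent for all $0\le j\le\infty$.

**(C4)** *Tate vanishing* [Kuh04]. The $\infty$-category $\mathrm{Sp}_{T(n)}$ is $1$-semiadditive.

**(C5)** *Eilenberg–MacLane spaces.* We have $\mathrm{rk}_n(B^mC_p)=p^{\binom nm}$. Indeed, $K(n)_*B^mC_p$ is even and of this dimension ([RW80], and [JW85, Appendix] for $p=2$), which implies freeness over $E_n$ [HS99, Proposition 8.4].

### 3.2 Wreath Products

For a space $A$, put $A\wr C_p=(A^p)_{hC_p}$. Define $A^{(0)}=A$ and $A^{(j+1)}=A^{(j)}\wr C_p$.

**Lemma 3.2.1.** *If $\mathrm{rk}_n(A)=p^s$, then for $0\le j\le s$ the rank $\mathrm{rk}_n(A^{(j)})$ is defined and has $p$-adic valuation $s-j$.*

*Proof.* The functor $E_n[-]$ is symmetric monoidal and preserves colimits. Hence
$$E_n[A\wr C_p]\simeq(E_n[A]^{\otimes p})_{hC_p}$$
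depends only on the module $E_n[A]$. If $A$ is any space of rank $d$, we may therefore replace it by a set with $d$ elements. Its $p$-th power has $(d^p-d)/p$ free orbits and $d$ fixed points, and each fixed point contributes a copy of $BC_p$. Thus
$$\mathrm{rk}_n(A\wr C_p)=\frac{d^p-d}{p}+p^nd.$$
If $d$ has valuation $v\ge1$, the first summand has valuation $v-1$ and the second has valuation at least $v$. Now induct on $j$. ∎

**Example 3.2.2.** The space $W_n=(BC_p)^{(n)}$ is the classifying space of a Sylow $p$-subgroup of $\Sigma_{p^{n+1}}$. For $k\ge n$, the valuation of $\mathrm{rk}_k(W_n)$ is $k-n$. When $p=2$, for instance, the ranks of $W_1=BD_8$ at heights $1,2,3$ are $5,22,92$.

### 3.3 Telescopic Ambidexterity

Symmetric monoidal functors preserve dimensions. So if $\mathrm{Sp}_{T(n)}$ is $m$-semiadditive and $A$ is an $m$-finite space whose rank is defined, (S4) gives
$$u_n|LA|=\mathrm{rk}_n(A).\tag{1}$$
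To use this, we need to control the kernel of $u_n$.

**Lemma 3.3.1.** *If $u_n(b)=0$, then $b$ acts nilpotently on $L_{T(n)}F$ for every finite spectrum $F$ of type $n$.*

*Proof.* By the Künneth formula, $b$ acts on the $K(n)$-homology of every $T(n)$-local spectrum by the same scalar. This scalar is zero, because $b$ acts as zero on $E_n$ and $K(n)_*E_n\ne0$.

Let $R=L_{T(n)}(F\otimes\mathbb DF)$ be the endomorphism ring spectrum of $L_{T(n)}F$. We have just seen that $b$ maps to zero in $K(n)_*R$. For $j<n$ we have $K(j)_*R=0$ because $K(j)_*F=0$. For $n<j\le\infty$ we have $K(j)_*R=0$ because $F(n+1)\otimes R=0$. By (C3), $b$ is nilpotent in $\pi_0R$. ∎

We can already recover the main theorem of [CSY22].

**Proposition 3.3.2.** *The $\infty$-category $\mathrm{Sp}_{T(n)}$ is $\infty$-semiadditive.*

*Proof.* Starting from (C4), assume that it is $m$-semiadditive for some $m\ge1$. By (S1) and Postnikov towers, it suffices to show that $B=B^{m+1}C_\ell$ is ambidextrous for each prime $\ell$.

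The rank of $\Omega B=B^mC_\ell$ is a power $p^s$. This is (C5) for $\ell=p$, and for $\ell\ne p$ the rank is $1$. Form wreath products fiberwise over $B$:
$$Y_0=\mathrm{pt},\qquad Y_{j+1}=(Y_j\times_B\dots\times_BY_j)_{hC_p}\quad(p\text{ factors}).$$
The fiber of $Y_j\to B$ is the $m$-finite space $(\Omega B)^{(j)}$. The space $Y_j$ is itself $m$-finite by induction, since $m$-finite spaces are closed under extensions and include $BC_p$.

Consider $q\colon Y_s\to B$, with fiber $A$. By Lemma 3.2.1, the integer $d=\mathrm{rk}_n(A)$ is prime to $p$. By (1) and Lemma 3.3.1, $|LA|-d$ is nilpotent on $L_{T(n)}F(n)$. So $|LA|$ is invertible there, and by (C2) it is invertible on $\mathbb S_{T(n)}$.

By (S4), the local system $P=q_!\mathbf 1$ on $B$ is pointwise dualizable, hence dualizable. Its dimension $\mathbf 1\to P\otimes P^\vee\to\mathbf 1$ is pointwise $|LA|$, hence invertible. Every local system $X$ on $B$ is therefore a retract of
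$$P\otimes P^\vee\otimes X\simeq q_!q^*(P^\vee\otimes X),$$
and Lemma 2.2.1 applies. ∎

Since $LB^kC_p\simeq B^kC_p\times B^{k-1}C_p$, formula (1) and (C5) also give
$$u_n(p_{(k)})\,u_n(p_{(k-1)})=p^{\binom nk}\qquad(k\ge1).\tag{2}$$
As $p_{(0)}=p$ and $\pi_0E_n$ is torsion-free, Pascal's rule yields
$$u_n(p_{(k)})=p^{\binom{n-1}k}\qquad(n\ge1),\tag{3}$$
as in [CSY22, Lemma 5.3.3].

## 4 Bootstrap

In this section we prove Theorem A. Throughout, $\mathcal C$ is stable, $p$-local and presentable.

### 4.1 Generators

For $n\ge0$, consider the class of objects
$$\mathcal G_n=\{F(n)\otimes Z\mid Z\in\mathcal C^{\mathrm{st}}_{\le n}\},$$
and let $\mathcal D_n\subseteq\mathcal C$ be the localizing subcategory that it generates. The subcategory $\mathcal C^{\mathrm{st}}_{\le n}$ is presentable, being the kernel of a colimit preserving functor. So $\mathcal D_n$ is generated by a set of objects, and is presentable too.

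For $G=F(n)\otimes Z$ in $\mathcal G_n$ and any $X\in\mathcal C$, we have
$$\hom(G,X)\simeq\mathbb DF(n)\otimes\hom(Z,X)\simeq\hom(Z,\mathbb DF(n)\otimes X).\tag{4}$$
Since $F(n+1)$ kills $\hom(Z,X)$, this spectrum is $T(n)$-local by (C2). It vanishes if $F(n)\otimes X=0$.

**Lemma 4.1.1.** *Each $\mathcal D_n$ is $\infty$-semiadditive. Moreover, $\mathcal C^{\mathrm{st}}_{\le n}$ lies in the localizing subcategory generated by $\mathcal D_0,\dots,\mathcal D_n$.*

*Proof.* As $T(n)$-local spectra are closed under limits, all mapping spectra of $\mathcal D_n$ are $T(n)$-local. The spectral Yoneda embedding thus identifies $\mathcal D_n$ with a full subcategory of $\mathrm{Fun}(\mathcal D_n^{\mathrm{op}},\mathrm{Sp}_{T(n)})$ that is closed under limits. The first claim follows from Proposition 3.3.2 and the end of Section 2.1.

For the second claim, let $Z\in\mathcal C^{\mathrm{st}}_{\le n}$. In the cofiber sequence
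$$\Gamma_n\otimes Z\to Z\to L_{n-1}^f\mathbb S\otimes Z,$$
the first term lies in $\mathcal D_n$ and the last in $\mathcal C^{\mathrm{st}}_{\le n-1}$. Induct on $n$. ∎

On generators, cardinalities are determined up to nilpotents by their values in Morava $E$-theory.

**Lemma 4.1.2.** *Suppose that $\mathcal C$ is $m$-semiadditive, that $A$ is $m$-finite, and that $u_n|A|$ is an integer $d$. Then $|A|-d$ is nilpotent on each $G\in\mathcal G_n$.*

*Proof.* The functor $\hom(G,-)\colon\mathcal C\to\mathrm{Sp}_{T(n)}$ preserves limits, and hence cardinalities by (S3). By (4), its value $\hom(G,G)$ is a tensor product in $\mathrm{Sp}_{T(n)}$ with $L_{T(n)}\mathbb DF(n)$ as a factor. By Lemma 3.3.1 and (S4), some power of $|A|-d$ acts as zero on $\hom(G,G)$. Evaluate at $\mathrm{Id}_G$. ∎

### 4.2 Decomposition

We use two elementary facts about a natural endomorphism $a$ of $\mathrm{Id}_{\mathcal C}$. The objects on which $a$ is invertible form a localizing subcategory. If $a$ is nilpotent on $G$ and invertible on $X$, then $\hom(G,X)=0$.

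**Theorem 4.2.1** (Bounded Bootstrap). *Suppose that $\mathcal C$ is $1$-semiadditive and $\mathcal C^{\mathrm{st}}_\infty=0$. Then the functor*
$$\Phi\colon\prod_{n\in\mathbb N}\mathcal D_n\to\mathcal C,\qquad(X_n)\mapsto\bigoplus_nX_n,$$
*is an equivalence, and $\mathcal C$ is $\infty$-semiadditive. Moreover, $\mathcal D_n=\mathcal C^{\mathrm{st}}_n=\mathcal C_n$ for all $n\in\mathbb N$, and $\mathcal C_\infty=0$.*

*Proof.* We first show that $\Phi$ is fully faithful. Fix $n$, an object $G\in\mathcal G_n$, and objects $X_k\in\mathcal D_k$. By (C1), $F(n)$ kills $\bigoplus_{k<n}X_k$, so (4) gives $\hom(G,\bigoplus_{k<n}X_k)=0$.

For the heights above $n$, take the $1$-finite space $W_n$ of Example 3.2.2, and put
$$d_k=\mathrm{rk}_k(W_n)\quad(k\ge n),\qquad a=|LW_n|-d_n.$$
By (1) and Lemma 4.1.2, $a$ acts on each object of $\mathcal G_k$ as $d_k-d_n$ plus a nilpotent. In particular, it is nilpotent on $G$. For $k>n$ we have $p\mid d_k$ and $p\nmid d_n$, so $a$ is invertible on $\mathcal G_k$. It is therefore invertible on $\bigoplus_{k>n}X_k$, and $\hom(G,\bigoplus_{k>n}X_k)=0$.

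Passing to colimits in the first variable, we get $\hom(X_n',\bigoplus_kX_k)\simeq\hom(X_n',X_n)$ for all $X_n'\in\mathcal D_n$. Taking the product over $n$ shows that $\Phi$ is fully faithful.

As a colimit preserving functor between presentable $\infty$-categories, $\Phi$ has a right adjoint. The cofiber of the counit at any object is right orthogonal to every $\mathcal D_n$. By Lemma 4.1.1 it lies in $\mathcal C^{\mathrm{st}}_\infty=0$. So $\Phi$ is an equivalence, and $\mathcal C$ is $\infty$-semiadditive by the same lemma.

The remaining claims follow by taking orthogonals, once we show that
$$\mathcal C^{\mathrm{st}}_{\le k}=\prod_{n\le k}\mathcal D_n=\mathcal C_{\le k}.$$
Note that the $n$-th component of an object $X$ vanishes if and only if $\hom(G,X)=0$ for all $G\in\mathcal G_n$.

For the first equality, $F(k+1)$ kills $\mathcal D_n$ for $n\le k$. Conversely, if it kills $X$, then the components of $X$ with $n>k$ vanish by (C1) and (4).

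For the second equality we use Lemma 4.1.2. If $n\le k$, then $p_{(k+1)}p_{(k)}-1$ is nilpotent on each object of $\mathcal G_n$ by (2), so $p_{(k)}$ is invertible on $\mathcal D_n$. If $n>k$, then $p$ is nilpotent on $F(n)$ and divides $u_n(p_{(k)})$ by (3), so $p_{(k)}$ is nilpotent on each object of $\mathcal G_n$. Hence the components with $n>k$ of any $X\in\mathcal C_{\le k}$ vanish. ∎

This completes the proof of Theorem A. For the next statement, recall that $\mathrm{CMon}_1$ is the idempotent algebra in $\mathrm{Pr}^L$ whose modules are the $1$-semiadditive presentable $\infty$-categories [Har20, Section 5.2].

**Corollary 4.2.2.** *There is a unique equivalence of presentably symmetric monoidal $\infty$-categories*
$$\mathrm{CMon}_1\otimes L_n^f\mathrm{Sp}\simeq\prod_{k=0}^n\mathrm{Sp}_{T(k)}.$$

*Proof.* Call the two sides $\mathcal M$ and $\mathcal N$. Since $L_n^f$ is smashing, $\mathcal M$ is an idempotent algebra, which gives uniqueness. Its modules are the stable, $p$-local, $1$-semiadditive presentable $\infty$-categories killed by $F(n+1)$. As $\mathcal N$ is one of these, the algebra map $\mathcal N\to\mathcal M\otimes\mathcal N$ is an equivalence.

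Theorem 4.2.1, applied to $\mathcal M$, gives $\mathcal M\simeq\prod_{k\le n}\mathcal D_k$. The functor
$$\mathcal M\to\mathcal M\otimes\mathrm{Sp}_{T(k)}\simeq\mathrm{Fun}^R(\mathcal M^{\mathrm{op}},\mathrm{Sp}_{T(k)})$$
is the reflection onto the objects $X$ for which $\hom(-,X)$ takes $T(k)$-local values [Lur, Section 4.8.1]. Objects of $\mathcal D_k$ have this property. Conversely, if $X$ has it, then for $j\ne k$ the spectrum $\hom(X_j,X)\simeq\hom(X_j,X_j)$ is both $T(j)$-local and $T(k)$-local. It vanishes by (C2), so $X\in\mathcal D_k$. Hence the algebra map $\mathcal M\to\mathcal M\otimes\mathcal N$ is an equivalence as well. ∎

## 5 Height

We now drop the standing assumptions on $\mathcal C$, and derive Theorems B and C from one identity for principal fibrations.

### 5.1 Amenability

An ambidextrous space $A$ is *amenable* if $|A|$ is invertible. A space $A$ is *acyclic* if $\mathcal C$ has $A$-limits and $A$-colimits and $A^*$ is fully faithful. The last condition says that all fold maps $X[A]\to X$ are invertible. A fiber sequence $F\to Y\to B$ is *principal* if it is pulled back from the path fibration of a pointed connected space.

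**Lemma 5.1.1.** *Let $F\to Y\xrightarrow{q}B$ be principal, with $F$ and $B$ ambidextrous. Let $X\in\mathcal C$, and let $M$ be a functor on $\mathcal C$ that preserves $B$-limits. If $M(|F|_X)$ is invertible, then $M(|Y|_X)=M(|F|_X|B|_X)$.*

*Proof.* Consider the endomorphisms $t=|q|$ and $f=B^*(|F|_X)$ of $B^*X$. The pullback of $q$ along itself is the projection $F\times Y\to Y$. By (S2), it follows that $q^*t=q^*f$ and
$$t\circ t=\int_qq^*t=\int_qq^*f=f\circ t.$$
Since $t$ is pointwise $|F|_X$, the map $M(B_*t)$ is a limit of isomorphisms. Cancelling it gives $M(B_*t)=M(B_*f)$, and hence $M(\int_Bt)=M(\int_Bf)$. By (S2), this is the claim. ∎

**Lemma 5.1.2.** *Let $A$ be a connected $\pi$-finite space.*

1. *If $\Omega A$ is amenable and $\mathcal C$ has $A$-limits and $A$-colimits, then $A$ is amenable and acyclic, and $|A|=|\Omega A|^{-1}$.*
2. *If $\Omega A$ is acyclic, then $A^*$ is an equivalence. In particular, $\mathcal C$ has $A$-limits and $A$-colimits.*

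*Proof.* Let $e\colon\mathrm{pt}\to A$ be a base point.

(1) As $|e|$ is invertible, $A$ is ambidextrous by Lemma 2.2.1. Lemma 5.1.1 with $M=\mathrm{Id}$ gives $|\Omega A||A|=1$. The invertibility of $|e|$ also makes $A^*X\to e_*e^*A^*X$ a split monomorphism. Applying $A_*$, we see that the evaluation $A_*A^*X\to X$ is a split monomorphism. It is also left inverse to the unit $X\to A_*A^*X$, so the unit is invertible.

(2) The counit $e_!e^*\to\mathrm{Id}$ is pointwise the fold map of $\Omega A$, so $e^*$ is fully faithful. Since $e^*A^*=\mathrm{Id}$, both functors are equivalences. ∎

### 5.2 Bounded Height

**Theorem 5.2.1.** *Let $\mathcal C$ be $0$-semiadditive and $p$-local, with $(n+1)$-finite limits and colimits. Suppose that $B^kC_p$ is ambidextrous for $k\le n$ and that $p_{(n)}$ is invertible. Then $\mathcal C$ is $\infty$-semiadditive, and for every $\pi$-finite space $A$:*

1. *If $A$ is $(n-1)$-connected and nilpotent, then it is amenable, and $|Y|=|A||B|$ for every principal fiber sequence $A\to Y\to B$ of $\pi$-finite spaces.*
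2. *If $A$ is $n$-connected, then it is acyclic.*
3. *If $A$ is $(n+1)$-connected, then $A^*$ is an equivalence.*

*Proof.* The spaces $B^nC_p$ and $C_\ell$, for primes $\ell\ne p$, are amenable. Alternating the two parts of Lemma 5.1.2 shows that all their iterated deloopings are amenable. In particular, $B^kC_\ell$ is ambidextrous for all $k$ and all primes $\ell$.

Let $G$ be a finite group with Sylow $p$-subgroup $P$. Then $BP$ is ambidextrous by (S1), and $BP\to BG$ has invertible cardinality $[G:P]$. So $BG$ is ambidextrous by Lemma 2.2.1. Postnikov towers and (S1) now give $\infty$-semiadditivity.

For (1) with $n\ge1$, the space $A$ is built by finitely many principal fibrations with fibers $B^kC_\ell$, where $k\ge n$. It is therefore amenable by Lemma 5.1.1. For $n=0$, all primes are invertible. Summing over components and using Lemma 5.1.2(1), induction on the truncation level shows that $|A|$ is a positive rational number for every nonempty $A$. In both cases, the product formula is Lemma 5.1.1.

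Finally, (2) follows from (1) for $\Omega A$, and (3) follows from (2) for $\Omega A$, by the two parts of Lemma 5.1.2. ∎

### 5.3 Height Decomposition

The freedom to choose $M$ in Lemma 5.1.1 lets us take sequential limits in spectra, even when $\mathcal C$ has none.

**Proposition 5.3.1.** *Let $\mathcal C$ be stable, idempotent complete and $(n+1)$-semiadditive. Then $\mathcal C_{\le n}\subseteq\mathcal C_{\le n+1}$ and $\mathcal C\simeq\mathcal C_{\le n}\times\mathcal C_{>n}$.*

*Proof.* Put $\alpha=p_{(n)}$ and $\beta=1-p_{(n)}p_{(n+1)}$. Apply Lemma 5.1.1 to $B^nC_p\to\mathrm{pt}\to B^{n+1}C_p$. For a limit preserving functor $M$ to a stable $\infty$-category, it gives
$$M(\alpha_X)\text{ invertible}\quad\Longrightarrow\quad M(\beta_X)=0.\tag{5}$$
Taking $M=\mathrm{Id}$, we see that $\mathcal C_{\le n}$ consists exactly of the objects on which $\beta=0$. In particular, it lies in $\mathcal C_{\le n+1}$. These objects are orthogonal, in both directions, to those on which $\beta$ is invertible. It thus suffices to split each $X$ as a sum of objects of the two kinds.

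Define exact functors $M,N\colon\mathcal C\to\mathrm{Sp}$ by
$$M(Y)=\varprojlim\Big(\cdots\xrightarrow{\alpha_X^*}\hom(X,Y)\xrightarrow{\alpha_X^*}\hom(X,Y)\Big),\qquad N(Y)=\mathrm{cofib}\big(M(Y)\to\hom(X,Y)\big).$$
On homotopy groups, the transition maps agree with the action of $\alpha_Y$. So $M(\alpha_X)$ is invertible by the Milnor sequence, and $M(\beta_X)=0$ by (5).

On the cofiber $X/\beta$ we have $\beta^2=0$, so $\alpha$ is invertible there. Hence $N(X/\beta)=0$, which means that $N(\beta_X)$ is invertible.

Let $R=\pi_0\hom(X,X)$, a ring in which $\beta$ is central. In the exact sequence
$$\pi_0M(X)\to R\to\pi_0N(X)\to\pi_{-1}M(X),$$
the action of $\beta$ is zero on the outer terms and invertible on $\pi_0N(X)$. So the last map vanishes, and there is $y\in R$ such that $1-\beta y$ comes from $\pi_0M(X)$. It follows that
$$\beta(1-\beta y)=0.$$
Thus $\varepsilon=\beta y$ is idempotent, and it splits $X$ since $\mathcal C$ is stable and idempotent complete. The map $\beta$ is zero on the image of $1-\varepsilon$ and invertible on the image of $\varepsilon$. ∎

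**Theorem 5.3.2.** *Let $\mathcal C$ be stable and $m$-semiadditive.*

1. *If $m<\infty$ and $\mathcal C$ is idempotent complete, then $\mathcal C\simeq\mathcal C_0\times\dots\times\mathcal C_{m-1}\times\mathcal C_{>m-1}$.*
2. *If $m=\infty$ and $\mathcal C$ has sequential limits and colimits, then $\mathcal C$ is a recollement of $\mathcal C_\infty$ and $\prod_{n\in\mathbb N}\mathcal C_n$. That is, the inclusion of $\mathcal C_\infty$ has both adjoints, and its right orthogonal is equivalent to this product.*

*Proof.* For $1\le n<m$, the splitting $\mathcal C\simeq\mathcal C_{\le n-1}\times\mathcal C_{>n-1}$ restricts to $\mathcal C_{\le n}\simeq\mathcal C_{\le n-1}\times\mathcal C_n$. Together with $\mathcal C\simeq\mathcal C_{\le m-1}\times\mathcal C_{>m-1}$, this gives (1).

In (2), $\mathcal C$ is idempotent complete and has countable sums and products. The projections $X\mapsto X_n$ provided by (1) preserve these, and their common kernel is $\mathcal C_\infty$. The left and right adjoints of its inclusion are therefore
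$$X\mapsto\mathrm{cofib}\Big(\bigoplus_nX_n\to X\Big),\qquad X\mapsto\mathrm{fib}\Big(X\to\prod_nX_n\Big).$$
The right orthogonal of $\mathcal C_\infty$ is the kernel of the second functor. This kernel is the essential image of the fully faithful functor $(X_n)\mapsto\prod_nX_n$. ∎

**Remark 5.3.3.** Suppose that $\mathcal C$ is $\mathcal O$-monoidal, compatibly with $m$-finite colimits. By (S3), the tensor operations commute with $\alpha$ and $\beta$ in each variable, and hence with the projections. The decomposition is then $\mathcal O$-monoidal by [Lur, Proposition 2.2.1.9].
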